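\documentclass[12pt,a4paper]{amsart}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Fbb}{\mathbf{F}}
\newcommand{\Zbb}{\mathbf{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\GHB}{\mathscr G_{HB_2^{(2)}}(p)}
\newcommand{\GHC}{\mathscr G_{HC_2^{(1)}}(p)}
\newcommand{\GHBC}{\widetilde{\mathscr G}_{HBC_2^{(3)}}(p)}

\title[Hyperbolic Kazhdan groups and coloured cycles]{Hyperbolic Kazhdan groups, coloured cycles\\ and finite simple quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

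\begin{abstract}
We give a short proof of the theorem of Caprace, Conder, Kaluba and Witzel that certain explicit generalized triangle groups are hyperbolic, have Kazhdan's property~(T), and admit finite simple quotients of arbitrarily large rank. The quotients are read off from a colouring of the edges of a cycle with three colours. A few lines of matrix calculation show that the resulting group is $\SL_{3k}(\Fbb_p)$, for every $k\geq 3$ and every odd prime $p$. No classification of subgroups of finite linear groups or of permutation groups is needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

Much of the work on finite quotients of hyperbolic groups stems from Gromov's question whether all such groups are residually finite, to which a negative answer has recently been announced \cite{OAI}. Property~(T) entered the subject as a plausible reason for finite quotients to be scarce. Caprace, Conder, Kaluba and Witzel \cite{CCKW} showed that a hyperbolic Kazhdan group can nevertheless have \textbf{finite simple quotients of arbitrarily large rank}, meaning that for every $d$, one of its finite simple quotients contains the alternating group $\Alt(d)$. The purpose of this note is to give an elementary proof of their result.

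Their examples are \textbf{Kac--Moody--Steinberg groups}, or \textbf{KMS groups}. We write $[x,y]=x^{-1}y^{-1}xy$ and $[x,y,z]=[[x,y],z]$, and similarly for longer commutators. Throughout, $p$ is an odd prime. The first statement is \cite[Theorem~1.3]{CCKW}.

\begin{thm}\label{thm:hypT}
The three groups
\begin{align*}
\GHC=\langle a,b,c\mid{}& a^p,b^p,c^p,[a,b,a],[a,b,b],\\
&[b,c,b],[b,c,c],[a,c,a],[a,c,c,a],[a,c,c,c]\rangle,\\
\GHB=\langle a,b,c\mid{}& a^p,b^p,c^p,[a,b,a],[a,b,b],\\
&[c,b,c],[c,b,b,c],[c,b,b,b],[c,a,c],[c,a,a,c],[c,a,a,a]\rangle,\\
\GHBC=\langle t,a,b\mid{}& t^3,a^p,tat^{-1}b^{-1},[a,b,a],[a,b,b,a],[a,b,b,b]\rangle
\end{align*}
are infinite and hyperbolic. The first two have property~(T) when $p\geq 7$, and the third has it when $p\geq 11$.
\end{thm}

The second statement sharpens \cite[Theorem~1.4]{CCKW} by identifying the quotients.

\begin{thm}\label{thm:quot}
For every odd prime $p$ and every integer $k\geq 3$, the group $\GHB$ maps onto $\SL_{3k}(\Fbb_p)$. In particular it has finite simple quotients of arbitrarily large rank.
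\end{thm}

Together they give \cite[Corollary~1.5]{CCKW}.

\begin{cor}
For every prime $p\geq 7$, the group $\GHB$ is a hyperbolic Kazhdan group with finite simple quotients of arbitrarily large rank.
\end{cor}

The quotient maps are easy to describe. Write the word
\[
aca\,(bca)^{k-2}\,bcb
\]
along the edges of an oriented cycle of length $3k$, and send each generator to the identity matrix plus the adjacency matrix of the edges that carry its name. The relations hold because certain short words do not occur on the cycle. The word $aca$ occurs exactly once, so the image contains a transvection. The stabilizer of the centre of that transvection moves its axis all the way around the cycle, and surjectivity follows.

Let us compare this with earlier work. The proof in \cite[\S7]{CCKW}, inspired by Kassabov \cite{Kas07}, uses $4\times 4$ block matrices. Singer elements and a theorem of Dickson produce a subgroup $\SL_2(\Fbb_{p^k})$ of the image. Li's classification of the overgroups of that subgroup \cite{Li} is then applied, and the image is finally shown to be perfect. Corveleyn \cite{Cor}, also using Singer elements and Li's theorem, refined this method to obtain quotients $\SL_{4k}(\Fbb_q)$ and $\Sp_{4k}(\Fbb_q)$ of the KMS group over $\Fbb_q$, for $q>3$ and primes $k>3$ different from $p$. Caprace and Kassabov \cite{CK} obtained alternating quotients of $\GHC$, hence of $\GHB$, for $p\geq5$. They prove that certain groups of polynomial automorphisms act highly transitively on finite sets, and then invoke recognition theorems for multiply transitive groups. They also point out that the bare existence of a hyperbolic Kazhdan group with large simple quotients follows from the Rips construction of \cite{BO} and property~(T) for $\mathrm{Aut}(F_n)$; this says nothing about the groups above.

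After a reordering of the basis, our matrices have the same block shape as those of \cite{CCKW}, but with blocks of unequal sizes $1,k,k-1,k$. What is new is this choice, which makes the generation problem elementary. Disturbing a repetitive diagram at one place, so as to obtain an element of small support, is a familiar device in the theory of Hurwitz groups; see for instance \cite{LTW}.

For Theorem~\ref{thm:hypT} we keep the strategy of \cite{CCKW}, which is to bound the girth and the representation angle at each vertex of a triangle of groups. There the two bounds come from Moufang polygons and from a description of all irreducible representations of the vertex groups. Here both come from one Vandermonde determinant. Beyond basic textbook facts, the only result that we use without proof is the Gersten--Stallings theorem on triangles of groups, which is used in \cite{CCKW} as well. The computer-assisted results of \cite{CCKW} on $3$-fold and $5$-fold triangle groups, including Theorem~1.2 there, are independent of the statements above and are not treated here.

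Section~\ref{sec:T} contains a criterion for property~(T), and Section~\ref{sec:KMS} the proof of Theorem~\ref{thm:hypT}. Theorem~\ref{thm:quot} is proved in Section~\ref{sec:quot}, which can be read on its own.

\section{A criterion for property (T)}\label{sec:T}

Let $X$ be a finite group generated by subgroups $A$ and $B$. We denote by $\varepsilon_X(A,B)$ the least $\varepsilon\geq0$ such that
\[
|\langle u,w\rangle|\leq\varepsilon\|u\|\|w\|\qquad(u\in V^A,\ w\in V^B)
\]
in every unitary representation $V$ of $X$ with $V^X=0$. It is the cosine of the \textbf{representation angle} between $A$ and $B$.

The following criterion is due to Ershov and Jaikin-Zapirain \cite[Theorem~5.9]{EJ}, and the matrix formulation to Kassabov \cite{Kas11}. For completeness we include a proof by Garland's method \cite{Gar}, in the spirit of \cite{DJ}. Indices are taken modulo~$3$.

\begin{thm}\label{thm:EJ}
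Let $G$ be generated by subgroups $A_0,A_1,A_2$ such that each group $X_i=\langle A_{i-1},A_{i+1}\rangle$ is finite, and let $\varepsilon_i\geq\varepsilon_{X_i}(A_{i-1},A_{i+1})$. If the largest eigenvalue $\mu$ of
\[
\begin{pmatrix}0&\varepsilon_2&\varepsilon_1\\ \varepsilon_2&0&\varepsilon_0\\ \varepsilon_1&\varepsilon_0&0\end{pmatrix}
\]
satisfies $\mu<1$, then $G$ has property~(T).
\end{thm}

\begin{proof}
Let $V$ be a unitary representation with $V^G=0$, and let $Q_i$ be the orthogonal projection onto $V^{X_i}$. Consider the operator
\[
\delta\colon\bigoplus_i V^{X_i}\longrightarrow Z=\Big\{u\in\bigoplus_iV^{A_i} : u_0+u_1+u_2=0\Big\},\qquad(\delta v)_i=v_{i+1}-v_{i-1}.
\]
It is injective since $V^G=0$, and its adjoint is given by $(\delta^*u)_i=Q_i(u_{i-1}-u_{i+1})$. Let $u\in Z$. Splitting $u_{i\pm1}$ along $V^{X_i}$ and its orthogonal complement, and using $2\,\mathrm{Re}\langle x,y\rangle\geq-\|x-y\|^2$ in the former, we get
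\[
2\,\mathrm{Re}\langle u_{i-1},u_{i+1}\rangle\geq-\|(\delta^*u)_i\|^2-2\varepsilon_i\|u_{i-1}\|\|u_{i+1}\|.
\]
Therefore
\[
0=\|u_0+u_1+u_2\|^2\geq(1-\mu)\|u\|^2-\|\delta^*u\|^2.
\]
Thus $\delta^*$ is bounded below, so that $\delta$ is surjective and hence has a bounded inverse.

If $(w_m)$ were a sequence of almost invariant unit vectors, then $Q_iw_m-w_m\to0$, because $Q_i$ is the average over the finite group $X_i$. The vectors $v_m=(Q_iw_m)_i$ would then satisfy $\|v_m\|^2\to3$ and $\delta v_m\to0$, a contradiction.
\end{proof}

\section{Kac--Moody--Steinberg groups}\label{sec:KMS}

\subsection{The vertex groups}

The presentations in Theorem~\ref{thm:hypT} are assembled from the two groups
\begin{align*}
U_1&=\langle x,y\mid x^p,y^p,[x,y,x],[x,y,y]\rangle,\\
U_2&=\langle x,y\mid x^p,y^p,[x,y,x],[x,y,y,x],[x,y,y,y]\rangle.
\end{align*}
For $s\in\Fbb_p$, put $x_s=y^{-s}xy^s$.

\begin{lem}\label{lem:U}
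For $d\in\{1,2\}$ we have $U_d=N\rtimes\langle y\rangle$, where $y$ has order $p$ and $N\cong\Fbb_p^{d+1}$. Any $d+1$ of the elements $x_s$ form a basis of $N$.
\end{lem}

\begin{proof}
Put $z_0=x$, $z_1=[x,y]$ and $z_2=[x,y,y]$. The relations say that $z_0$ commutes with $z_1$ and that $z_2$ is central, or trivial if $d=1$. Hence $N=\langle z_0,\dots,z_d\rangle$ is abelian, and $y^{-1}z_iy=z_iz_{i+1}$ with $z_{d+1}=1$. It follows that $N$ is normal and that $z_i^p=1$ for all $i$. Conversely, these formulas define an automorphism of order $p$ of $\Fbb_p^{d+1}$, since $d+1\leq p$, and the resulting semi-direct product satisfies the relations of $U_d$. So $U_d$ is that semi-direct product. In additive notation $x_s=\sum_{i=0}^d\binom si z_i$, and the last assertion follows from the Vandermonde determinant.
\end{proof}

The \textbf{coset graph} of a group $X$ with respect to subgroups $A,B$ has vertex set $X/A\sqcup X/B$, with one edge from $gA$ to $gB$ for each $g\in X$. Both bounds below are known: see \cite[\S7]{CCKW}, and \cite[\S4]{EJ} for the angle when $d=1$.

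\begin{prop}\label{prop:local}
Let $d\in\{1,2\}$.
\begin{enumerate}[(i)]
\item The coset graph of $U_d$ with respect to $\langle x\rangle,\langle y\rangle$ has girth at least $2(d+2)$.
\item $\varepsilon_{U_d}(\langle x\rangle,\langle y\rangle)\leq\sqrt{d/p}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) A cycle of length $2m$ gives a relation $x^{\alpha_1}y^{\beta_1}\cdots x^{\alpha_m}y^{\beta_m}=1$ whose exponents are non-zero in $\Fbb_p$. By Lemma~\ref{lem:U}, this means that $\sum\beta_i=0$ and $\sum\alpha_ix_{s_i}=0$, where $s_i=-(\beta_1+\dots+\beta_{i-1})$. Cyclically consecutive $s_i$ are distinct. If $m\leq d+1\leq3$, then all the $s_i$ are distinct, which contradicts the lemma.

(ii) Let $V$ be a unitary representation of $U_d$ without non-zero invariant vectors, and let $w\in V$ be fixed by $y$. Decompose $w=\sum_\chi w_\chi$ according to the characters of $N$. The component of the trivial character is fixed by $N$ and by $y$, so it is zero. By Lemma~\ref{lem:U}, every other character is trivial on at most $d$ of the $x_s$. If $P_s$ denotes the projection onto the vectors fixed by $x_s$, it follows that
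\[
\sum_{s\in\Fbb_p}\|P_sw\|^2\leq d\|w\|^2.
\]
The $p$ terms on the left are equal, since $P_s=y^{-s}P_0y^s$. For $u$ fixed by $x$, we obtain $|\langle u,w\rangle|=|\langle u,P_0w\rangle|\leq\sqrt{d/p}\,\|u\|\|w\|$.
\end{proof}

\subsection{Hyperbolicity and property (T)}

We use the following theorem of Gersten and Stallings.

\begin{thm}[{\cite{Sta}, \cite[Theorem~II.12.28]{BH}}]\label{thm:GS}
Let $G$ be the direct limit of a triangle of finite groups with trivial face group, edge groups $A_i$ and vertex groups $X_i=\langle A_{i-1},A_{i+1}\rangle$. Suppose that the coset graph of $X_i$ with respect to $A_{i-1},A_{i+1}$ has girth at least $2r_i$, where $1/r_0+1/r_1+1/r_2<1$. Then $G$ acts properly and cocompactly on a $\mathrm{CAT}(-1)$ complex. In particular $G$ is hyperbolic.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:hypT}]
Let $G$ be presented on generators $a,b,c$ by imposing on each of the three pairs, taken in either order, the relations of $U_1$ or of $U_2$. Assume that $U_2$ is used at least once. The groups $\GHC$ and $\GHB$ are of this form, and both also involve $U_1$. Imposing the relations of $U_2$ on $(a,b)$, $(b,c)$ and $(c,a)$ gives a third such group. Its extension by the automorphism $t\colon a\mapsto b\mapsto c\mapsto a$ of order $3$ is $\GHBC$. Being infinite, being hyperbolic and having~(T) all pass to overgroups of finite index, so it suffices to study $G$.

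Since $1/3+1/3+1/4<1$, Proposition~\ref{prop:local}(i) and Theorem~\ref{thm:GS} show that $G$ is hyperbolic.

Write $E_{i,j}$ for the matrix units. Any two of $1+E_{1,2}$, $1+E_{2,3}$, $1+TE_{3,1}$ satisfy the relations of $U_1$, hence those of $U_2$. As in \cite[\S7]{CCKW}, we obtain a homomorphism $G\to\SL_3(\Fbb_p[T])$. The image of $abc$ has trace $3+T$, which is transcendental over $\Fbb_p$. Hence $abc$ has infinite order.

Finally we apply Theorem~\ref{thm:EJ} to $\langle a\rangle,\langle b\rangle,\langle c\rangle$. By Proposition~\ref{prop:local}(ii) we may take all $\varepsilon_i=\sqrt{2/p}$. Then $\mu=\sqrt{8/p}$, which is less than $1$ for $p\geq11$. If $U_1$ is involved, we may lower one $\varepsilon_i$ to $1/\sqrt p$. Then $\mu=(1+\sqrt{17})/(2\sqrt p)$, which is less than $1$ for $p\geq7$.
\end{proof}

\section{Finite simple quotients}\label{sec:quot}

\subsection{Representations from a coloured cycle}

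We first reduce the defining relations to the vanishing of monomials.

\begin{lem}\label{lem:monomial}
Let $X,Y$ be matrices over a field of characteristic $p$ such that $X^2=Y^2=XYX=0$. Then $x=1+X$ and $y=1+Y$ satisfy
\[
x^p=y^p=[x,y,x]=[x,y,y,x]=[x,y,y,y]=1,\qquad [x,y,y]=1-2YXY.
\]
\end{lem}

\begin{proof}
Clearly $x^p=y^p=1$. Let $I$ be the span of $X,XY,YX,YXY$. The product of any two elements of $I$ is zero, so $1+I$ is an abelian group. For $Z\in I$ we have $[1+Z,y]=1+\partial Z$, where
\[
\partial Z=y^{-1}Zy-Z=ZY-YZ-YZY\in I.
\]
It remains to note that $\partial^2X=-2YXY$ and $\partial^3X=0$.
\end{proof}

Fix $k\geq3$ and put $n=3k$. Consider the cycle with vertex set $\Zbb/n\Zbb$, in which edge $j$ leads from $j$ to $j+1$. Colour the edges $0,1,\dots,n-1$ by the successive letters of the word $aca\,(bca)^{k-2}\,bcb$. Equivalently, edge $j$ has colour $b$, $c$ or $a$ according as $j\equiv0$, $1$ or $2$ modulo~$3$, except that edges $-1$ and $0$ exchange their colours. Near $0$ the colouring is as follows.
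\[
\begin{array}{c|ccccccccccc}
\text{edge}&-3&-2&-1&0&1&2&3&4&5&6&7\\ \hline
\text{colour}&b&c&b&a&c&a&b&c&a&b&c
\end{array}
\]
Let $A$ be the sum of the matrix units $E_{j,j+1}$ over the edges $j$ of colour $a$, with entries in $\Fbb_p$, and define $B$ and $C$ likewise. From now on we write
\[
a=1+A,\qquad b=1+B,\qquad c=1+C,\qquad H=\langle a,b,c\rangle\leq\SL_n(\Fbb_p).
\]

\begin{prop}\label{prop:hom}
The matrices $a,b,c$ satisfy the relations of $\GHB$. Moreover $[c,a,a]=1-2E_{0,3}$.
\end{prop}

\begin{proof}
A monomial of length $\ell$ in $A,B,C$ is the sum of the $E_{j,j+\ell}$ over the vertices $j$ from which the corresponding word can be read along the cycle. Adjacent edges have different colours, and $c$ colours exactly every third edge. Hence
\[
A^2=B^2=C^2=ABA=BAB=CAC=CBC=0.
\]
The word $aca$ can be read only from the vertex $0$, so $ACA=E_{0,3}$. Now apply Lemma~\ref{lem:monomial} to the pairs $(A,B)$, $(C,B)$ and $(C,A)$.
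\end{proof}

\subsection{Generation of the special linear group}

Let $e_j$ and $f_j$ be the standard column and row vectors, so that $E_{i,j}=e_if_j$. If $M$ is the one of $A,B,C$ that corresponds to the colour of edge $j$, then
\[
f_jM=f_{j+1}\qquad\text{and}\qquad Me_{j+1}=e_j,
\]
while the other two matrices annihilate $f_j$ and $e_{j+1}$.

Call a non-zero column vector $v$ \textbf{full} if $H$ contains $1+vf$ for every row vector $f$ with $fv=0$. In other words, $H$ contains all transvections with centre $\langle v\rangle$.

\begin{prop}\label{prop:full}
The vector $e_0$ is full.
\end{prop}

\begin{proof}
Let $W$ be the set of row vectors $f$ with $fe_0=0$ and $1+e_0f\in H$. It is closed under addition, so it is an $\Fbb_p$-subspace. It contains $f_3$, by Proposition~\ref{prop:hom} and because $p$ is odd. We must show that $f_j\in W$ for all $j\neq0$.

If $h\in H$ fixes $e_0$, then $h^{-1}(1+e_0f)h=1+e_0(fh)$, so that $W(h-1)\subseteq W$. Now $c$ fixes $e_0$, and $a$ fixes each of
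\[
e_0,\qquad be_0=e_0+e_{-1},\qquad cbe_0=e_0+e_{-1}+e_{-2}.
\]
Thus we may take for $h$ any of $c$, $a$, $b^{-1}ab$ and $(cb)^{-1}a(cb)$. It follows that $W$ is stable under right multiplication by
\[
C,\qquad A,\qquad D=b^{-1}Ab-A=AB-BA,\qquad F=b^{-1}c^{-1}Acb.
\]
From the table of colours we read that
\[
f_3F=(f_3-f_4+f_5)Acb=f_6cb=f_6+f_7,\qquad (f_6+f_7)C=f_8.
\]
Hence $f_8\in W$. For every $m$, the edges $3m-1$ and $3m$ have colours $a$ and $b$ in some order, and edge $3m+1$ has colour $c$. Therefore
\[
f_{3m-1}D=\pm f_{3m+1},\qquad f_{3m+1}C=f_{3(m+1)-1}.
\]
Starting from $f_8$ and going once around the cycle, we find that $W$ contains every $f_j$ with $j\not\equiv0\pmod3$. Finally $f_{3m}=f_{3m-1}A$ whenever $3m\neq0$ in $\Zbb/n\Zbb$.
\end{proof}

The last step is a standard argument on groups containing transvections; compare \cite{McL}.

\begin{proof}[Proof of Theorem~\ref{thm:quot}]
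Since $h(1+vf)h^{-1}=1+(hv)(fh^{-1})$, the group $H$ permutes the full vectors. Their span is therefore invariant under $a,b,c$, and hence under $A+B+C$, which maps each $e_{j+1}$ to $e_j$. By Proposition~\ref{prop:full} the span contains $e_0$, so it is all of $\Fbb_p^n$. Choose a basis consisting of full vectors. Then $H$ contains all elementary matrices with respect to that basis, and so $H=\SL_n(\Fbb_p)$.

By Proposition~\ref{prop:hom}, the group $\GHB$ maps onto $H$, and thus onto the simple group $\PSL_n(\Fbb_p)$. The even permutation matrices form a copy of $\Alt(n)$ in the latter.
\end{proof}

\begin{rmk}
The same proof shows that $\GHB$ maps onto $\SL_{3k}(\Fbb_q)$ for every power $q$ of $p$ and every $k\geq3$. Choose $\lambda\neq0$ with $\Fbb_q=\Fbb_p[\lambda]$, and replace the term $E_{-2,-1}$ of $C$ by $\lambda E_{-2,-1}$. Proposition~\ref{prop:hom} is unaffected. In Proposition~\ref{prop:full}, the $\Fbb_p$-subspace $W$ still contains a non-zero multiple of $f_8$. A full turn around the cycle gives $f_8(DC)^k=-\lambda f_8$, so $W$ contains the whole line $\Fbb_qf_8$. The rest of the argument then applies over $\Fbb_q$.
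\end{rmk}

\begin{thebibliography}{CCKW22}

\bibitem[BO08]{BO} I.~Belegradek and D.~Osin, \emph{Rips construction and Kazhdan property (T)}, Groups Geom. Dyn. \textbf{2} (2008), 1--12.

\bibitem[BH99]{BH} M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss., vol.~319, Springer, 1999.

\bibitem[CCKW22]{CCKW} P.-E. Caprace, M.~Conder, M.~Kaluba and S.~Witzel, \emph{Hyperbolic generalized triangle groups, property~(T) and finite simple quotients}, J. London Math. Soc. (2) \textbf{106} (2022). Numbering refers to arXiv:2011.09276, version of December 2020.

\bibitem[CK22]{CK} P.-E. Caprace and M.~Kassabov, \emph{Tame automorphism groups of polynomial rings with property~(T) and infinitely many alternating group quotients}, arXiv:2210.00730.

\bibitem[Cor25]{Cor} R.~Corveleyn, \emph{Lie type quotients of the maximal unipotent subgroup of Kac--Moody groups of type $\mathrm{HB}_2^{(2)}$}, arXiv:2508.08070.

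\bibitem[DJ02]{DJ} J.~Dymara and T.~Januszkiewicz, \emph{Cohomology of buildings and their automorphism groups}, Invent. Math. \textbf{150} (2002), 579--627.

\bibitem[EJ10]{EJ} M.~Ershov and A.~Jaikin-Zapirain, \emph{Property (T) for noncommutative universal lattices}, Invent. Math. \textbf{179} (2010), 303--347.

\bibitem[Gar73]{Gar} H.~Garland, \emph{$p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups}, Ann. of Math. (2) \textbf{97} (1973), 375--423.

\bibitem[Kas07]{Kas07} M.~Kassabov, \emph{Universal lattices and unbounded rank expanders}, Invent. Math. \textbf{170} (2007), 297--326.

\bibitem[Kas11]{Kas11} M.~Kassabov, \emph{Subspace arrangements and property T}, Groups Geom. Dyn. \textbf{5} (2011), 445--477.

\bibitem[Li89]{Li} S.~Li, \emph{Overgroups in $\mathrm{GL}(nr,F)$ of certain subgroups of $\SL(n,K)$.~I}, J. Algebra \textbf{125} (1989), 215--235.

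\bibitem[LTW00]{LTW} A.~Lucchini, M.~C. Tamburini and J.~S. Wilson, \emph{Hurwitz groups of large rank}, J. London Math. Soc. (2) \textbf{61} (2000), 81--92.

\bibitem[McL67]{McL} J.~McLaughlin, \emph{Some groups generated by transvections}, Arch. Math. (Basel) \textbf{18} (1967), 364--368.

\bibitem[OAI26]{OAI} OpenAI, \emph{A torsion-free hyperbolic group that is not residually finite}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem[Sta91]{Sta} J.~R. Stallings, \emph{Non-positively curved triangles of groups}, Group theory from a geometrical viewpoint (Trieste, 1990), World Scientific, 1991, pp.~491--503.

\end{thebibliography}

\end{document}
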